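\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ek}{\mathbb{E}^3(\kappa,\tau)}
\newcommand{\ep}{\varepsilon}
\newcommand{\zb}{\bar z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{A short solution of the Bonnet problem\\ in homogeneous $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gálvez, Martínez and Mira that classifies the real analytic Bonnet pairs in the homogeneous $3$-manifolds with a $4$-dimensional isometry group. One argument, based on the angle between the tangent parts of the vertical field, settles both the product spaces and the orientation reversing pairs. A comparison of the degrees of two polynomials shows that the remaining pairs have constant mean curvature, which reduces them to the product case.
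\end{abstract}

\section{Introduction}

The simply connected homogeneous $3$-manifolds with a $4$-dimensional isometry group form a family $\Ek$, $\kappa\neq4\tau^2$. It consists of the products $\M^2(\kappa)\times\R$, for which $\tau=0$, the Heisenberg space, the Berger spheres and the universal cover of ${\rm PSL}(2,\R)$. Daniel \cite{Dan1} found the integrability equations for surfaces in these spaces, together with an isometric correspondence between their constant mean curvature (CMC) surfaces.

The \emph{Bonnet problem} asks: \emph{which surfaces fail to be determined by their metric and their principal curvatures?} For the classical theory in $\R^3$, see \cite{Che,KPP}. In $\Ek$ the problem was solved by Gálvez, Martínez and Mira \cite{GMM}: among real analytic surfaces, every exception has constant mean curvature or is invariant under a $1$-parameter group of isometries. Santiago \cite{San} has since refined this by counting the mates of a given surface.

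The proof in \cite{GMM} makes separate computations for the pairs that preserve orientation (positive pairs) and for those that reverse it (negative pairs). Its hardest part excludes positive pairs of non-constant mean curvature when $\tau\neq0$, by following several branches of a system of ordinary differential equations. Our purpose is to prove the whole classification more simply. This rests on two observations.
\begin{enumerate}
\item In a product space every pair can be made \emph{negative}. For a negative pair and any $\tau$, the angle between the two tangent parts of the vertical field is either constant or yields a Killing field (Proposition \ref{neg}).
\item For a positive pair with $\tau\neq0$, the \emph{difference} of the two Codazzi equations is a single real equation. If the mean curvature is not constant, it makes the conformal factor a polynomial of degree at most two, and a degree count gives a contradiction (Proposition \ref{pos}).
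\end{enumerate}

We assume no result of \cite{GMM}, but we keep its framework and its examples. We also borrow from it the identity \eqref{dH}, the conformal parameter used in Proposition \ref{pos}, and the classical device of making a function harmonic by reparametrizing its values. The relation behind \eqref{du} appears in \cite{Dan3,DDV} for minimal and CMC surfaces in product spaces. Comparing isometric surfaces through a rotation angle is standard in $\R^3$ \cite{Che}. Our comparison of proofs refers to the arXiv version of \cite{GMM}. We have not compared our computations with those of the counting theorems in \cite{San}, and claim no priority over that paper for individual identities.

Section \ref{results} states the theorems and Section \ref{theory} recalls the integrability equations. Section \ref{examples} constructs the Bonnet pairs, and Sections \ref{proof1} and \ref{proof2} show that there are no others. Section \ref{final} contains two closing remarks.

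\section{The main results}\label{results}

All surfaces are connected, oriented and immersed. We write $\xi$ for the vertical unit Killing field of $\Ek$, and put $c=\kappa-4\tau^2\neq0$.

\begin{defi}
Two surfaces in $\Ek$ form a \emph{Bonnet pair}, and are \emph{Bonnet mates}, if there is an isometry $\Phi$ between them that preserves the principal curvatures and is not induced by an isometry of $\Ek$. The pair is \emph{positive} if $\Phi$ preserves orientation, and \emph{negative} otherwise.
\end{defi}

Through $\Phi$ we view a pair as two conformal immersions $\psi,\psi^*:\Sigma\to\Ek$ of one Riemann surface, and we orient both by the complex structure of $\Sigma$. They induce the same metric, and their mean curvatures and shape operators satisfy
\[
H^*=\ep H,\qquad \det S^*=\det S,
\]
with $\ep=1$ for a positive pair and $\ep=-1$ for a negative one. They are not \emph{pointwise congruent}, that is, no ambient isometry $\Psi$ satisfies $\psi^*=\Psi\circ\psi$.

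We call a surface \emph{helicoidal} if some Killing field $Z\neq0$ of $\Ek$ is everywhere tangent to it. The term thus covers open pieces of surfaces invariant under a $1$-parameter group of isometries. When $\tau=0$ we have $Z=Z_0+a\xi$, with $Z_0$ a Killing field of $\M^2(\kappa)$ and $a\in\R$. We call $Z$ \emph{proper} if $Z_0\neq0$ and $a\neq0$, and a surface tangent to a proper field \emph{properly helicoidal}. Associate, twin and sister surfaces and helicoidal mates are defined in Section \ref{examples}, always up to ambient isometries.

\begin{teo}[\cite{GMM}]\label{main1}
Two real analytic Bonnet mates in $\M^2(\kappa)\times\R$ are associate minimal surfaces, or else are both properly helicoidal.

Conversely, a simply connected surface in $\M^2(\kappa)\times\R$ has a Bonnet mate if it is minimal and not contained in a slice $\M^2(\kappa)\times\{t_0\}$, or if it is properly helicoidal.
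\end{teo}

\begin{teo}[\cite{GMM}]\label{main2}
Let $\tau\neq0$.
\begin{enumerate}
\item Two real analytic positive Bonnet mates in $\Ek$ are helicoidal CMC surfaces, and their sisters in $\M^2(c)\times\R$ are properly helicoidal. Conversely, a simply connected CMC surface with a properly helicoidal sister has a positive Bonnet mate.
\item Two real analytic negative Bonnet mates in $\Ek$ are non-minimal CMC twins, or else are both helicoidal and are helicoidal mates. Conversely, a simply connected non-minimal surface that is CMC or helicoidal has a negative Bonnet mate.
\end{enumerate}
\end{teo}

\begin{remark}
Our condition on a proper field is the one imposed on the group in \cite[Section 4]{GMM}. That paper adds that vertical cylinders are excluded. However, the cylinders over curves of constant curvature are tangent to proper fields, and they must be kept. They are flat and have constant principal curvatures, so rotations of the flat metric produce Bonnet mates (cf.\ \cite{San}). Theorem \ref{main1} would be false without them.
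\end{remark}

\section{Surface theory in homogeneous $3$-manifolds}\label{theory}

Let $\psi:\Sigma\to\Ek$ be a conformal immersion with unit normal $\eta$, and let $z=s+it$ be a conformal parameter. The \emph{data} of $\psi$ are the metric $\lambda|dz|^2$, the function $u=\langle\eta,\xi\rangle$, the mean curvature $H$, the Hopf differential $p\,dz^2=-\langle\psi_z,\eta_z\rangle\,dz^2$ and the form $A\,dz=\langle\xi,\psi_z\rangle\,dz$. The principal curvatures are $H\pm2|p|/\lambda$. We abbreviate
\[
w=H+i\tau .
\]
The next statement is Daniel's fundamental theorem \cite{Dan1}, in the complex form given by Fernández and Mira \cite{FeMi}.

\begin{teo}\label{fund}
The data $(\lambda,u,H,p,A)$ of a surface in $\Ek$ satisfy the Gauss equation $K=\det S+\tau^2+cu^2$ and
\begin{align}
A_z-(\lambda_z/\lambda)A&=up,\tag{C.0}\label{C0}\\
p_{\zb}&=\tfrac12\lambda\,(H_z+cuA),\tag{C.1}\label{C1}\\
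A_{\zb}&=\tfrac12\lambda uw,\tag{C.2}\label{C2}\\
u_z&=-\bar wA-2p\bar A/\lambda,\tag{C.3}\label{C3}\\
4|A|^2&=\lambda(1-u^2).\tag{C.4}\label{C4}
\end{align}
On a simply connected Riemann surface, every solution of \eqref{C1}--\eqref{C4} is the set of data of a conformal immersion into $\Ek$. Two immersions with the same data differ by an isometry that preserves $\xi$ and the orientation.
\end{teo}

Since $u$ and $A$ have no common zero, \eqref{C0} and \eqref{C3} show that \emph{$p$ is determined by the other data}. We may therefore ignore $p$ when identifying a surface.

An ambient isometry sends $\xi$ to $\pm\xi$, and can reverse the orientation only if $\tau=0$. So the changes of $(u,H,p,A)$ produced by ambient isometries are generated by
\[
\text{(I)}\quad(-u,H,p,-A),\qquad\text{and, if $\tau=0$,}\qquad\text{(II)}\quad(u,-H,-p,-A).
\]
They come from a half-turn about a horizontal geodesic and from a reflection in a slice. In particular, if $\lambda^*=\lambda$, $H^*=H$ and $w\not\equiv0$, then
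\begin{equation}\label{cong}
\psi\text{ and }\psi^*\text{ are pointwise congruent}\iff(u^*,A^*)\equiv\pm(u,A).
\end{equation}

\section{Examples of Bonnet pairs in $\Ek$}\label{examples}

\noindent{\bf Phase changes of CMC surfaces.} Let $H$ be constant. Multiplying $(w,p,A)$ by a constant $e^{i\alpha}$, while keeping $\lambda$, $u$ and $c$, preserves \eqref{C1}--\eqref{C4}. This is Daniel's correspondence \cite{Dan1}, and we need three instances of it.
\begin{enumerate}
\item If $w=0$, any $\alpha$ gives an \emph{associate} minimal surface in the same product space \cite{Dan2,HST}.
\item If $\tau\neq0$ and $H\neq0$, the choice $e^{i\alpha}w=-\bar w$ gives the \emph{twin}, which lies in $\Ek$ and has mean curvature $-H$.
\item If $\tau\neq0$, the choice $e^{i\alpha}w=|w|$ gives the \emph{sister}, a non-minimal CMC surface in $\M^2(c)\times\R$.
\end{enumerate}
If $\Sigma$ is not simply connected, the sister is defined on its universal cover. Two surfaces with the same constant $H$ pass to their sisters by the same $\alpha$, and this affects neither the equality $|p^*|=|p|$ nor the criterion \eqref{cong}. Hence
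\begin{equation}\label{sis}
\text{they form a positive Bonnet pair if and only if their sisters do.}
\end{equation}

\medskip
\noindent{\bf Helicoidal mates.} We say that a conformal parameter $z=s+it$ is \emph{adapted} to a Killing field $Z$ if $\psi_t=Z\circ\psi$.

\begin{lem}\label{heli}
\begin{enumerate}
\item[(a)] If the data of $\psi$ on a disc depend only on $s$, then $z$ is adapted to some Killing field. If $\psi$ is real analytic, this field is tangent to all of $\psi$.
\item[(b)] If $\psi$ is tangent to $Z\neq0$, then adapted parameters exist away from isolated points. They are unique up to translations, and in them the data depend only on $s$.
\item[(c)] If $\tau=0$ and $z$ is adapted to $Z$ on a disc, then $Z$ is proper if and only if $(u,\bar A)\not\equiv\pm(u,A)$ on that disc.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For small real $r$, Theorem \ref{fund} gives $\psi(z+ir)=\Psi_r(\psi(z))$ with $\Psi_r$ an orientation preserving isometry. It depends smoothly on $r$, being determined by the image of one frame. Its derivative at $r=0$ is the required field $Z$. If $\psi$ is analytic, $\langle Z,\eta\rangle$ vanishes on an open set and hence everywhere.

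(b) The field $Z$ induces a field $X$ on $\Sigma$ whose local flow preserves the data. We have $X\not\equiv0$, since a non-zero Killing field of a $3$-manifold cannot vanish along a surface. So $X$ is a Killing field, and hence a holomorphic one, with isolated zeros. The adapted parameters are those in which $X=\partial_t$.

(c) Write $Z=Z_0+a\xi$. Then $a=\langle\xi,\psi_t\rangle=-2\im A$, so $\bar A\equiv A$ means $a=0$. Next, $(u,\bar A)\equiv-(u,A)$ says that $\xi$ is orthogonal to $\eta$ and $\psi_s$, that is, parallel to $\psi_t=Z$. This means that $Z_0$ vanishes on the projection of the disc. That projection contains an arc, so the condition is equivalent to $Z_0=0$.
\end{proof}

Let $\psi$ be helicoidal. In the adapted parameters, consider
\begin{equation}\label{mate}
(\lambda,\,u,\,-H,\,-\bar p,\,-\bar A).
\end{equation}
As $\partial_z=\partial_{\zb}$ on functions of $s$, conjugating \eqref{C1}--\eqref{C4} shows that \eqref{mate} solves the same system. By (b) it is well defined away from the zeros of $X$.

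It also extends smoothly across each zero. There $X$ generates the rotations of a small geodesic disc, and the reflection $\rho$ in a diameter reads $(s,t)\mapsto(s,t_0-t)$. The smooth immersion $\psi\circ\rho$ has data $(\lambda,-u,-H,-\bar p,\bar A)$, and (I) turns these into \eqref{mate}.

A surface with data \eqref{mate} is a \emph{helicoidal mate} of $\psi$. It exists whenever $\Sigma$ is simply connected.

\begin{pro}\label{exist}
The converse assertions of Theorems \ref{main1} and \ref{main2} hold.
\end{pro}

\begin{proof}
Let $\tau=0$. If $\psi$ is minimal and not in a slice, then $A\not\equiv0$. The associate surface with $A^*=iA$ is then a Bonnet mate, because (I) and (II) change $A$ at most by a sign. A properly helicoidal surface is not in a slice, so it remains to treat those that are not minimal. Applying (II) to \eqref{mate} gives a surface with data $(\lambda,u,H,\bar p,\bar A)$. It is a positive mate by \eqref{cong} and Lemma \ref{heli}(c).

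Let $\tau\neq0$. A properly helicoidal sister is non-minimal, so it has a positive mate by the above. Undoing the phase change gives a positive mate of $\psi$, by \eqref{sis}. Finally, a twin or a helicoidal mate has $H^*=-H$ and $|p^*|=|p|$. Since ambient isometries preserve $H$, it is a negative Bonnet mate as soon as $H\not\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

Let $\psi,\psi^*$ be a real analytic Bonnet pair in $\Ek$, with $\tau$ arbitrary for now. The Gauss equation gives $(u^*)^2=u^2$, so $u^*\equiv\pm u$ by analyticity. After applying (I) to $\psi^*$ if needed, we have
\[
u^*=u,\qquad |A^*|=|A|,\qquad |p^*|=|p|,\qquad w^*=\ep H+i\tau,\qquad |w^*|=|w|.
\]
An identity between the data that holds on a disc holds on all of $\Sigma$. So we may work on a disc and shrink it at will, and the two surfaces are not pointwise congruent on it.

\begin{lem}
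The following identities hold:
\begin{align}
\re\big(u_{\zb}\,(\bar wA-\overline{w^*}A^*)\big)&=0,\label{du}\\
\re\big(H_{\zb}\,(A-\ep A^*)\big)&=0.\label{dH}
\end{align}
\end{lem}

\begin{proof}
By \eqref{C3}, $|u_z+\bar wA|=2|p||A|/\lambda$ takes the same value for both surfaces, and so does $|\bar wA|$. Expanding the square gives \eqref{du}.

Now differentiate \eqref{C3} with respect to $\zb$. Using \eqref{C1}, \eqref{C2}, and \eqref{C0} in the form $(\bar A/\lambda)_{\zb}=u\bar p/\lambda$, we obtain
\begin{equation}\label{jac}
2\re(H_{\zb}A)=-u_{z\zb}-u\Big(\tfrac12\lambda|w|^2+c|A|^2+2|p|^2/\lambda\Big).
\end{equation}
The right-hand side is the same for both surfaces, which gives \eqref{dH}.
\end{proof}

\begin{pro}\label{neg}
Let $\ep=-1$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The surfaces are associate minimal surfaces (and $\tau=0$) or non-minimal CMC twins (and $\tau\neq0$).
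\item[(ii)] Both surfaces are helicoidal, and they are helicoidal mates.
\end{enumerate}
\end{pro}

\begin{proof}
If $A\equiv0$, then $A^*\equiv0$ and $w\equiv0$ by \eqref{C2} and \eqref{C4}, so the two sets of data coincide. Hence we may assume $A\neq0$ on our disc, and write
\[
A=e^{-i\theta}C,\qquad A^*=e^{i\theta}C,\qquad m=\re(e^{i\theta}w),\qquad g=\frac{2u}{1-u^2}.
\]
Here $\theta$ is a real function, half the angle between the two tangent parts of $\xi$. Since $w^*=-\bar w$,
\begin{equation}\label{bis}
\bar wA-\overline{w^*}A^*=2mC,\qquad A+A^*=2\cos\theta\;C.
\end{equation}
By \eqref{C4}, equation \eqref{C2} reads $A_{\zb}/A=gw\bar A$. Subtracting this from the same equation for $A^*$ gives $2i\theta_{\zb}=-2gm\bar C$, that is,
\begin{equation}\label{theta}
\theta_z=-igm\,C.
\end{equation}

\smallskip
{\bf Case A: $m\equiv0$.} Then $\theta$ is constant, $w^*=e^{2i\theta}w$, and $H\cos\theta=\tau\sin\theta$. If $\cos\theta=0$, then $\tau=0$ and $A^*=-A$, so the surfaces are pointwise congruent by (II). Hence $H=\tau\tan\theta$ is constant, and $\psi^*$ is the phase change of $\psi$ by $e^{2i\theta}$. For $\tau=0$ it is an associate minimal surface. For $\tau\neq0$ it is the twin, and $H\neq0$ because otherwise $A^*=A$ and the data coincide. This is (i).

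\smallskip
{\bf Case B: $m\not\equiv0$ and $u\not\equiv0$.} We may assume $gm\neq0$. Then $d\theta\neq0$, so we may also assume $\cos\theta\neq0$. By \eqref{bis} and \eqref{theta}, the identities \eqref{du} and \eqref{dH} become
\[
du\wedge d\theta=0,\qquad dH\wedge d\theta=0.
\]
So $u$, $H$, $g$ and $m$ are functions of $\theta$, and $A=G(\theta)\,\theta_z$ with $G=ie^{-i\theta}/(gm)$. Substituting into $A_{\zb}=gw|A|^2$, we get
\[
\theta_{z\zb}=h(\theta)\,|\theta_z|^2,\qquad h=gw\bar G-G'/G,
\]
where $h$ is necessarily real. Therefore $s=\int\exp\big(-\int h\,d\theta\big)\,d\theta$ is harmonic, and $ds\neq0$. Complete it to a new conformal parameter $z=s+it$. Now $\theta$, $u$, $H$ and $A=G(\theta)\theta_z$ depend only on $s$, and $C$ is imaginary by \eqref{theta}.

\smallskip
{\bf Case C: $u\equiv0$.} Here $\theta$ is constant by \eqref{theta}. If $A^*=-A$, we apply (I) to $\psi^*$ and take $\theta=0$. So we may assume $\cos\theta\neq0$. By \eqref{C2} the form $C\,dz$ is holomorphic, and we choose $z$ with $C=i$. Then \eqref{dH} says $H_t=0$.

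\smallskip
In Cases B and C we have found a parameter in which $u$, $H$ and $A$ depend only on $s$ and $C$ is imaginary. Then $A^*=-\bar A$, and $\lambda$, $p$, $p^*$ depend only on $s$ by \eqref{C4} and \eqref{C3}. Both surfaces are helicoidal by Lemma \ref{heli}(a). The data of $\psi^*$ agree with \eqref{mate} on the disc, hence everywhere. This is (ii).
\end{proof}

Now let $\tau=0$. Applying (II) to $\psi^*$ if needed, we may assume $\ep=-1$, so Proposition \ref{neg} applies. In case (i) there is nothing more to prove. In case (ii), the change (II) turns the data of $\psi^*$ into $(\lambda,u,H,\bar p,\bar A)$. As the surfaces are not pointwise congruent, $(u,\bar A)\not\equiv\pm(u,A)$. This condition is symmetric in $A$ and $\bar A$, so Lemma \ref{heli}(c) shows that both surfaces are properly helicoidal. Together with Proposition \ref{exist}, this proves Theorem \ref{main1}. \qed

\section{Proof of Theorem \ref{main2}}\label{proof2}

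Let $\tau\neq0$, and keep the normalization $u^*=u$ of Section \ref{proof1}.

\subsection*{Positive Bonnet pairs}

\begin{pro}\label{pos}
If $\ep=1$ and $\tau\neq0$, then $H$ is constant.
\end{pro}

\begin{proof}
By \eqref{C2} the form $(A^*-A)\,dz$ is holomorphic, and by \eqref{cong} it is not identically zero. Choose $z$ on a disc so that $A^*-A=2i$. Since $|A^*|=|A|$,
\[
A=f-i,\qquad A^*=f+i
\]
for a real function $f$, and \eqref{dH} says that $H=H(s)$. Suppose that $H$ is not constant.

If $u\equiv0$, then \eqref{jac} gives $fH_s=0$. Thus $f\equiv0$ and $A^*=-A$, which \eqref{cong} forbids. So we may assume that $q=\lambda u$ has no zeros. Equation \eqref{C2} reads
\[
f_{\zb}=qw/2 .
\]
In particular $f_t=q\tau\neq0$, so $(s,f)$ are local coordinates, and we work on a rectangle in these coordinates. Since $f_z=q\bar w/2$, identity \eqref{du} becomes $du\wedge df=0$. Hence $u$ is a function of $f$. So are $\lambda$ and $q$, because \eqref{C4} reads
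\begin{equation}\label{norm}
\lambda u^2=\lambda-4f^2-4 .
\end{equation}
Primes will denote derivatives with respect to $f$.

Subtracting the equations \eqref{C0} of the two surfaces, and then their equations \eqref{C1}, we obtain
\[
p^*-p=-2i\lambda_z/q=-i\lambda'\,\bar w,\qquad (p^*-p)_{\zb}=icq .
\]
Substituting the first relation into the second gives
\begin{equation}\label{key}
\lambda''(f)\,\big(H(s)^2+\tau^2\big)+\frac{\lambda'(f)}{q(f)}\,H_s(s)=-2c .
\end{equation}
As $s$ varies, the point $(H^2+\tau^2,H_s)\in\R^2$ takes at least two values. For each $f$ these two points lie on the line \eqref{key}, which misses the origin because $c\neq0$. They are therefore linearly independent, and they determine the coefficients of \eqref{key}. Thus \emph{$\lambda''$ and $b=\lambda'/q$ are constants}. Moreover $b\neq0$, since $\lambda'\equiv0$ contradicts \eqref{key}.

So $\lambda$ is a polynomial in $f$ of degree $1$ or $2$. By \eqref{norm} it satisfies the polynomial identity
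\[
(\lambda')^2=b^2\lambda^2u^2=b^2\lambda\,(\lambda-4f^2-4).
\]
The last factor must have degree $\deg\lambda-2\le0$. It is then a constant $k$, and $k=\lambda u^2>0$. The identity becomes $64f^2=b^2k\,(4f^2+4+k)$, whose two sides have different constant terms. This contradiction proves the proposition.
\end{proof}

By \eqref{sis}, the sisters of $\psi$ and $\psi^*$ form a Bonnet pair in $\M^2(c)\times\R$. They are non-minimal CMC surfaces, hence real analytic, and so they are properly helicoidal by Theorem \ref{main1}. By Lemma \ref{heli}(b), the data of each sister depend only on $s$ in a suitable parameter. A phase change preserves this property, so $\psi$ and $\psi^*$ are helicoidal by Lemma \ref{heli}(a).

\subsection*{Negative Bonnet pairs}

The direct assertion of part 2 is Proposition \ref{neg}. Both converse assertions were proved in Proposition \ref{exist}, so the proof of Theorem \ref{main2} is complete. \qed

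\section{Final remarks}\label{final}

Analyticity served only to pass between a disc and the whole surface. For smooth surfaces, any continuous function either vanishes identically or has no zeros on a suitable smaller disc, and the same arguments apply there. This recovers the smooth version noted in \cite{GMM}: every point of a dense open subset of $\Sigma$ has a neighbourhood on which the two surfaces are pointwise congruent or satisfy the conclusions of the direct parts of Theorems \ref{main1} and \ref{main2}.

The computations of Sections \ref{proof1} and \ref{proof2} use the hypothesis $c\neq0$ in two places. In the Gauss equation it forces $u^*=\pm u$, and in \eqref{key} it keeps a line away from the origin. Both steps fail for $c=0$, where the ambient space has constant curvature.

\end{document}
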